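# The sharp high-dimensional Berry–Esseen theorem for dependency graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W=\sum_iX_i$ be a sum of centered random vectors in $\mathbb R^d$ whose dependency graph has degree less than $D$, and suppose $\operatorname{Cov}W\succeq I$. We prove that the error of Gaussian approximation over rectangles is at most $C(\log ed)^{3/2}D^2\sum_i\mathbb E\|X_i\|_\infty^3$. The dependence on the number of summands, the degree and the dimension is optimal. This settles a problem raised by Bong, Kuchibhotla and Rinaldo. The same argument extends Bentkus's third-moment bounds for convex sets and balls to dependency graphs.

## 1. Introduction

Let $(X_i)_{i\in V}$, with $|V|=n$, be centered square-integrable random vectors in $\mathbb R^d$ with a *dependency graph*: subfamilies indexed by two disjoint sets with no edge between them are independent. Let $N_i$ consist of $i$ and its neighbours, and let $D\ge\max_i|N_i|$. Put
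$$W=\sum_iX_i,\qquad \Sigma=\operatorname{Cov}W,\qquad Z\sim N(0,\Sigma).$$
Let $\sigma^2>0$ be the least eigenvalue of $\Sigma$, and $\sigma_0^2\ge\sigma^2$ its least diagonal entry. Write $\Delta_{\rm rect}$, $\Delta_{\rm conv}$ and $\Delta_{\rm ball}$ for $\sup_A|\mathbb P(W\in A)-\mathbb P(Z\in A)|$ over axis-parallel rectangles, Borel convex sets and Euclidean balls. The letter $C$ denotes absolute constants.

**Theorem 1.** With $\lambda=\sqrt{\log(ed)}$,
$$\Delta_{\rm rect}\le \frac{C\lambda^3D}{\sigma_0\sigma^2}\sum_i\mathbb E\Big[\|X_i\|_\infty^2\min\Big\{D\|X_i\|_\infty,\frac\sigma\lambda\Big\}\Big]\le \frac{C(\log ed)^{3/2}D^2}{\sigma_0\sigma^2}\sum_i\mathbb E\|X_i\|_\infty^3 .$$

**Theorem 2.** Let $|\cdot|$ be the Euclidean norm and $\beta=D\sigma^{-2}\sum_i\mathbb E\big[|X_i|^2\min\{1,D|X_i|/\sigma\}\big]$. Then
$$\Delta_{\rm conv}\le Cd^{1/4}\beta,\qquad \Delta_{\rm ball}\le C\beta .$$

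Theorem 1 is sharp. Take normalized sums of $n$ independent vectors with i.i.d. bounded coordinates of nonzero skewness, where $d\ge n$ and $(\log d)^3=o(n)$. Then $\Delta_{\rm rect}$ is not $o((\log d)^{3/2}n^{-1/2})$ [14, Proposition 1.1]. Splitting each summand into $D$ equal pieces changes neither side of Theorem 1, so the factor $D^2$ is also optimal.

### Previous results

*Dimension one.* Chen and Shao [9] proved a third-moment bound with the factor $D^{10}$. Cai, Shao and Zhang [7] obtained $D^2$ under fourth moments. Janisch [16] recently proved the case $d=1$ of our theorems, settling conjectures of Raič and of Janisch and Lehéricy.

*Rectangles.* For bounded independent vectors, Chernozhukov, Chetverikov and Koike [12] obtained the rate $(\log d)^{3/2}n^{-1/2}\log n$, and Aronow et al. [2] recently reached the optimal order. For dependency graphs, the known bounds [8, 14] miss $n^{-1/2}$ by a power of $n$.

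For $m$-dependent sequences with third moments, Bong, Kuchibhotla and Rinaldo [6] proved the rate
$$m^2n^{-1/2}\log(en)\sqrt{\log(dn)}\,\log^2(ed),$$
assuming that all partial sums have nondegenerate covariance. They raised the extension to dependency graphs in the discussion section of [5]. Theorem 1 gives that extension. It also removes the factors of $\log n$, lowers the power of $\log d$ from $5/2$ to $3/2$, and requires only the total covariance to be nondegenerate.

*Convex sets.* For independent vectors, Bentkus [4] proved the third-moment bound with the factor $d^{1/4}$, and Ling [17] recently removed that factor. Under local dependence, the best bound known to me is Fang's [13], which improves on Rinott and Rotar [19]. For $\Sigma=I$ it gives $Cd^{1/4}D^2nB^3$, and it requires $|X_i|\le B$ almost surely. Theorem 2 removes the boundedness assumption.

We do not extend Ling's absolute constant to dependent vectors. Also, Theorem 1 uses moments of $\|X_i\|_\infty$, so it does not subsume bounds stated in terms of coordinatewise moments.

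### Method

Miglioli and Awan [18] show that Stein's bound for an incomplete U-statistic is governed by how often the design uses each index. It is best for *equireplicate* designs, which use all indices equally often.

A similar balance appears in our treatment of the error terms of Stein's method. These are sums over connected tuples of vertices, and we dominate them all by one weighted equireplicate design on tuples of every length. Equireplication lets us pass from a vertex to a neighbour indefinitely without losing a power of $D$. This gives Lemma 3, which says that anti-concentration of $W$ survives conditioning on a few summands. The second ingredient is a smooth *lower* bound for the maximum, which avoids the usual loss of $\log d$ in smoothing.

The passage from a large neighbourhood sum to one large neighbour also appears in Janisch's scalar argument [16]. We use Götze's interpolation [15], the recursive method of [13, 19] and the soft maximum used in [10]. Lemma 6(b) is a localized form of a derivative bound from [1].

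**Example.** Let $h$ be a centered symmetric $\mathbb R^d$-valued kernel of order $k$. Sum it over a design that uses each of $N$ i.i.d. observations $\xi_1,\dots,\xi_N$ exactly $r$ times. The line graph of the design is a dependency graph with $D\le kr$ and $n=Nr/k$ [18]. If $\operatorname{Cov}\mathbb E[h\mid\xi_1]\succeq\gamma^2I$, the Hoeffding decomposition gives $\sigma^2\ge Nr^2\gamma^2$. Hence, for every equireplicate design,
$$\Delta_{\rm rect}\le Ck(\log ed)^{3/2}\gamma^{-3}N^{-1/2}\,\mathbb E\|h\|_\infty^3 .$$

## 2. Notation and an equireplicate design

Rescale so that $\sigma=1$. Write $Z=G+Z_1$, where $G\sim N(0,I)$ and $Z_1\sim N(0,\Sigma-I)$ are independent of each other and of $X=(X_i)$.

For Theorem 1, let $\|\cdot\|$ be the sup norm and $\lambda=\sqrt{\log(ed)}$. For Theorem 2, let it be the Euclidean norm and $\lambda=1$. Multilinear forms carry the induced operator norm. For $\tau>0$ and $p=1,2$, put
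$$x_i=D\|X_i\|,\qquad \beta=\frac1D\sum_i\mathbb E\big[x_i^2\min(x_i,1/\lambda)\big],$$
$$F_p(x)=\frac{x^2}{\tau}\min(1,x/\tau)^p,\qquad \beta_p(\tau)=\frac1D\sum_i\mathbb EF_p(x_i).$$
Then $\beta_2\le\beta_1$, and
$$\tau^2\beta_1(\tau)\le\max(1,\lambda\tau)\beta,\qquad \int_0^\infty\beta_2(s/\lambda)\frac{s\,ds}{1+s^2}\le2\lambda^2\beta. \tag{1}$$
The second bound follows from $\int_0^\infty\min(1,y/s)^2(1+s^2)^{-1}ds\le2\min(1,y)$.

Let $T=(i_1,\dots,i_k)$ be a tuple of vertices, with repetitions allowed. Write $Tj$ for $T$ with $j$ appended, and put
$$X_T=(X_{i_1},\dots,X_{i_k}),\quad N_T=\bigcup_rN_{i_r},\quad W^T=\sum_{j\notin N_T}X_j,\quad S_T=\sum_{j\in N_T}\|X_j\|.$$
Then $W^T$ is independent of $X_T$, and $\|W-W^T\|\le S_T$. Call $T$ *connected* if $i_{r+1}\in N_{(i_1,\dots,i_r)}$ for all $r<k$.

Let $\pi_i$ be the probability measure that gives mass $1/D$ to each neighbour of $i$ and the remaining mass, at least $1/D$, to $i$. The matrix $(\pi_i(j))$ is symmetric, hence doubly stochastic. Put $\pi_T=k^{-1}\sum_r\pi_{i_r}$.

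Independently of everything else, draw $I_1$ uniformly from $V$, and successively draw $I_{k+1}$ from $\pi_{(I_1,\dots,I_k)}$. By induction this design is equireplicate: **every $I_k$ is uniform on $V$.**

Since $\pi_T(j)\ge1/(kD)$ for $j\in N_T$,
$$S_T\le k\sum_j\pi_T(j)x_j. \tag{2}$$
For the same reason, for $m\le4$ and any nonnegative function $J$,
$$D^{-m}\sum_{T\text{ connected of length }m}J(T)\le\frac{6n}{D}\,\mathbb EJ(I_1,\dots,I_m). \tag{3}$$

For $T$ of length $m\le4$, let $\mathbb P_T$ be the law of the sequence started from $T$. Define
$$\kappa_T(j)=\sum_{k>m}k^2(2/3)^k\,\mathbb P_T(I_k=j),\qquad \Lambda_T=\sum_j\kappa_T(j)\big(\mathbb E[x_j^2\mid X_T]+\mathbb Ex_j^2\big).$$
Summability of the weights and equireplication give
$$\sum_j\kappa_T(j)\le C,\qquad \mathbb E\kappa_{(I_1,\dots,I_m)}(j)\le C/n. \tag{4}$$

## 3. Anti-concentration survives conditioning

**Lemma 3.** Let $t>0$, and let $\rho$ be a random 1-Lipschitz function, independent of $X$, such that $\mathbb P(\rho(W)\le v)\le bv$ for all $v\ge t$. If $T$ has length at most 4 and $v\ge t$ is a function of $X_T$, then
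$$\mathbb P\big(\rho(W)\le v+S_T\mid X_T\big)\le Cb\,(v+\Lambda_T/v).$$

*Proof.* For a tuple $U$ of any length $k$, put
$$A_U(v)=\{\rho(W)\le v+S_U\},\qquad R_U=\sum_j\pi_U(j)\,x_j\,1\{x_j\ge t\}\,1_{A_{Uj}(x_j)}.$$
Let $v\ge t$. If $S_U>3kv$, then (2) gives $\sum_j\pi_U(j)x_j1\{x_j>v\}>2v$. Also, if $x_j>v$ and $A_U(v)$ occurs, then $A_{Uj}(x_j)$ occurs. Therefore, pointwise,
$$1_{A_U(v)}\le1_{A_U(v)\cap\{S_U\le3kv\}}+\frac{R_U}{2v}. \tag{5}$$
On the event on the right we have $\rho(W)\le4kv$ and $\rho(W^U)\le7kv$.

For deterministic $v\ge t$, the first of these inequalities gives
$$\mathbb P(\rho(W^U)\le v)\le\mathbb P(A_U(v))\le4bkv+\frac{\mathbb ER_U}{2v}.$$
Now let $v\ge t$ be a function of $X_U$. The pair $(\rho,W^U)$ is independent of $X_U$. Condition (5) on $X_U$ and apply the last display at $7kv$. This gives
$$v\,\mathbb P(A_U(v)\mid X_U)\le28bk^2v^2+\tfrac1{14}\mathbb ER_U+\tfrac12\mathbb E[R_U\mid X_U]. \tag{6}$$

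Write $\mathcal QY=\mathbb E[Y\mid X_T]+\mathbb EY$, and let $U$ be $T$ or an extension of $T$. Apply (6) to $Uj$ with $v=\max(t,x_j)$, on the event $x_j\ge t$. Since $\frac2{14}+\frac12<\frac23$, the tower property gives
$$\mathcal QR_U\le\sum_j\pi_U(j)\Big(28b(k+1)^2\,\mathcal Qx_j^2+\tfrac23\,\mathcal QR_{Uj}\Big).$$
Iterate from $U=T$. The remainder tends to zero, because $\mathcal QR_U\le\max_j\mathcal Qx_j<\infty$ for every $U$. Thus $\mathcal QR_T\le Cb\Lambda_T$. Substituting in (6) with $U=T$ proves the lemma. ∎

## 4. The Stein operator

For smooth $g$ with bounded derivatives, put
$$\mathcal Sg=\mathbb E\big[\operatorname{tr}(\Sigma\nabla^2g(W))-\nabla g(W)[W]\big].$$
We bound $\mathcal Sg$ when the derivatives of $g$ are concentrated on thin layers.

**Proposition 4.** Let $t\ge\tau>0$ and $q\in\{3,4\}$. Let $\omega$ be a random element and $\rho$ a random 1-Lipschitz function, jointly independent of $X$, with $\mathbb P(\rho(W)\le v\mid\omega)\le bv$ for $v\ge t$. Suppose that for $1\le m\le q$, all $w$, and all tuples $u=(u_1,\dots,u_m)$ of unit vectors,
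$$|\nabla^mg(w)[u]|\le\frac{1}{t\,\tau^{m-1}}\,\mathbb E\big[H(\omega,u)1\{\rho(w)\le t\}\big], \tag{7}$$
where $H\ge0$ and $\mathbb EH(\omega,u)\le M$. Then
$$|\mathcal Sg|\le CMb\,\beta_1(\tau). \tag{8}$$
If $q=4$, then also
$$|\mathcal Sg|\le CMb\,\beta_2(\tau)+C\tau^2\beta_1(\tau)\,\|\mathbb E\nabla^3g(W)\|. \tag{9}$$

*Proof.* Put $\bar X_i=X_i1\{x_i\le\tau\}$ and $\hat X_i=X_i-\bar X_i$. Let $X'$ and $X''$ be copies of the whole family $X$, independent of each other and of everything else.

A *$T$-point* is a vector $W^T+\sum_{j\in N_T}\alpha_jX_j$ with deterministic $\alpha_j\in[0,1]$. It lies within $S_T$ of $W$. For connected $T=(i_1,\dots,i_m)$, an *$m$-term* is an expression
$$\mathbb E\,\nabla^mg(W')[Y_1,\dots,Y_m],$$
where $W'$ is a $T$-point, $Y_r\in\{\bar X_{i_r},\bar X'_{i_r},\bar X''_{i_r}\}$ for $r<m$, and $Y_m\in\{X_{i_m},\hat X_{i_m}\}$. Call the term *large* if $Y_m=\hat X_{i_m}$.

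**Step 1: bounding the terms.** Put $y_r=D\|Y_r\|$ and $v=\max(t,y_m)$. Apply (7), condition on $(\omega,X_T,X',X'')$, use Lemma 3, and then integrate out $H$. The absolute value of the term is at most
$$CMb\,D^{-m}\,\mathbb E\Big[\frac{y_1\cdots y_m}{t\,\tau^{m-1}}\Big(v+\frac{\Lambda_T}v\Big)\Big].$$

Let $y$ be the largest of $x_{i_r},x'_{i_r},x''_{i_r}$ over $r\le m$, and let $\theta=\min(1,y/\tau)$. Then
$$\frac{y_r}\tau\le\theta\quad(r<m),\qquad \frac{y_mv}t\le\frac{y^2}{\tau\theta},\qquad \frac{y_m}{tv}\le\frac\theta\tau .$$
So the integrand, when nonzero, is at most $\theta^{m-2}(y^2+\Lambda_T)/\tau$. For a large term it vanishes unless $\theta=1$. We may therefore bound it by $\theta^p(y^2+\Lambda_T)/\tau$, with $p=1$ for 3-terms, and with $p=2$ for 4-terms and for all large terms.

For every $x\ge0$ we have $\theta^px^2/\tau\le F_p(y)+F_p(x)$. Apply this to $x_j$ and to an independent copy of $x_j$. Since $\theta$ is a function of $(X_T,X',X'')$, we obtain
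$$\mathbb E\big[\theta^p(y^2+\Lambda_T)/\tau\big]\le C\sum_{r\le m}\mathbb EF_p(x_{i_r})+2\sum_j\kappa_T(j)\,\mathbb EF_p(x_j).$$
By (3), (4) and equireplication, the bounds on the terms sum over connected $T$ to at most $CMb\,\beta_p(\tau)$. This holds uniformly in the choice of the points $W'$.

**Step 2: expansion.** If $W',W''$ are $T$-points with coefficients $\alpha',\alpha''$, then
$$\big(\nabla^mg(W')-\nabla^mg(W'')\big)[Y]=\sum_{j\in N_T}(\alpha_j'-\alpha_j'')\int_0^1\nabla^{m+1}g\big(\eta W'+(1-\eta)W''\big)[Y,X_j]\,d\eta. \tag{10}$$
The argument on the right is a $Tj$-point. Write $\approx$ for equality up to $CMb\,\beta_2(\tau)$.

By centering and independence,
$$\mathbb E\nabla g(W)[W]=\sum_i\mathbb E\big(\nabla g(W)-\nabla g(W^{(i)})\big)[X_i].$$
Discard the large 1-terms, apply (10), and discard the large 2-terms. This gives
$$\mathbb E\nabla g(W)[W]\approx\sum_i\sum_{j\in N_i}\int_0^1\mathbb E\nabla^2g\big(\eta W+(1-\eta)W^{(i)}\big)[\bar X_i,\bar X_j]\,d\eta .$$

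Next, $\Sigma=\sum_i\sum_{j\in N_i}\mathbb EX_iX_j^{\top}$, and (7) gives $\|\mathbb E\nabla^2g(W)\|\le Mb/\tau$. Also
$$\sum_i\sum_{j\in N_i}\mathbb E\big[\|X_i\|\|X_j\|1\{\max(x_i,x_j)>\tau\}\big]\le2\tau\beta_2(\tau).$$
Hence
$$\mathbb E\operatorname{tr}(\Sigma\nabla^2g(W))\approx\sum_i\sum_{j\in N_i}\mathbb E\nabla^2g(W)[\bar X_i',\bar X_j'].$$

In both double sums, use (10) to move the argument of $\nabla^2g$ to $W^{(i,j)}$. The two sums then coincide, by independence. So, up to $\approx$, $\mathcal Sg$ is a sum of averages of 3-terms with coefficients in $[-1,1]$, with at most two averages for each connected triple. Step 1 now gives (8).

**Step 3: one more order.** Suppose $q=4$. Modify each of these 3-terms as follows.

1. Replace $Y_3=X_{i_3}$ by $\bar X_{i_3}$. The error is a large term.
2. Move the argument to $W^T$. By (10), the error consists of 4-terms.
3. Replace each unprimed $\bar X_{i_r}$ by $\bar X''_{i_r}$. By independence, this changes nothing.
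4. Move the argument to $W$. The error again consists of 4-terms.

The directions are now independent of $W$. The resulting expression is at most
$$D^{-3}\|\mathbb E\nabla^3g(W)\|\sum_{r\le3}\mathbb E\big[x_{i_r}^31\{x_{i_r}\le\tau\}\big]$$
in absolute value. Since $x^31\{x\le\tau\}\le\tau^2F_1(x)$, summing with (3) proves (9). ∎

## 5. Interpolation

We describe each class of sets as $\{\Gamma\le0\}$, where $\Gamma$ ranges over a family of 1-Lipschitz functions called *gauges*.

- **Rectangles.** $\Gamma(w)=\max_{\nu\le2d}(\ell_\nu(w)-c_\nu)$, where the $\ell_\nu$ are the functionals $\pm w_j$ and $c_\nu\in(-\infty,\infty]$. The case $\Gamma\equiv-\infty$ is harmless, since all its layers $\{|\Gamma|\le v\}$ are empty.
- **Convex sets.** $\Gamma$ is a constant plus the signed distance (negative inside) to the boundary of a nonempty closed convex set other than $\mathbb R^d$.
- **Balls.** $\Gamma(w)=|w-c|-r$.

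Each family is closed under translation, addition of constants, and dilation $\Gamma\mapsto c\,\Gamma(\cdot/c)$ with $c>0$. By monotone approximation, and because convex sets have Lebesgue-null boundaries, the distance to be bounded is
$$\Delta=\sup_\Gamma|\mathbb P(\Gamma(W)\le0)-\mathbb P(\Gamma(Z)\le0)|.$$

We use the known Gaussian bounds
$$\mathbb P(|\Gamma(Z)|\le v)\le av\qquad(v>0). \tag{11}$$
For rectangles, $a=C\lambda/\sigma_0$, by Nazarov's inequality [11] applied to $(Z,-Z)$. In the other two cases, condition on $Z_1$. For convex sets, $a=8d^{1/4}$ by Ball's theorem [3, 4]. For balls, $a=2$, because a noncentral chi law is a mixture of central chi laws, whose densities are at most 1.

If $\varepsilon>0$ and $b\ge a+2\Delta/\varepsilon$, it follows that
$$\mathbb P(|\Gamma(W)|\le v)\le bv\qquad(v\ge\varepsilon). \tag{12}$$

For $s\ge0$, put
$$\langle s\rangle=\sqrt{1+s^2},\qquad W_s=\frac{W+sZ}{\langle s\rangle},\qquad U_sf(w)=\mathbb Ef\Big(\frac{w+sZ}{\langle s\rangle}\Big).$$
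The operator $U_s$ is the Ornstein–Uhlenbeck semigroup at time $\log\langle s\rangle$. For bounded measurable $f$ and $s>0$, the function $U_sf$ is smooth with bounded derivatives, and
$$\frac d{ds}\mathbb Ef(W_s)=\frac{s}{1+s^2}\,\mathcal S(U_sf),\qquad \lim_{s\to\infty}\mathbb Ef(W_s)=\mathbb Ef(Z). \tag{13}$$

**Proposition 5.** Let $b\ge a+2\Delta/\varepsilon$ and $s_1=\min(1,\lambda\varepsilon)$. Let $f$ be an average of indicators $1\{\Gamma\le0\}$. Suppose that for each $s\ge s_1$, the function $g=U_sf$ satisfies (7) with $q=4$, $\tau=s/\lambda$, some $t\ge\max(\tau,\varepsilon)$, $M\le C$, and $\rho=|\Gamma_\omega|$ for a gauge $\Gamma_\omega$ determined by $\omega$. Then
$$|\mathbb Ef(W_{s_1})-\mathbb Ef(Z)|\le Cb\lambda^2\beta .$$

*Proof.* By (13), (9) and (1), it suffices to prove
$$\int_{s_1}^\infty\|\mathbb E\nabla^3U_sf(W)\|\min(1,s)\,ds\le Cb\lambda^2. \tag{14}$$
By (7), (11) and (12), for $Y\in\{W,Z\}$, $y\in\mathbb R^d$ and $1\le m\le4$,
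$$\|\mathbb E\nabla^mU_sf(Y+y)\|\le Cb\,\tau^{1-m}. \tag{15}$$
The case $m=3$ handles the range $s\ge1$ in (14).

Suppose $s_1<s<1$, so that $s_1=\lambda\varepsilon$. Since $\mathbb EU_sf(Z+y)=\mathbb Ef(Z+y/\langle s\rangle)$, the form $\langle s\rangle^3\,\mathbb E\nabla^3U_sf(Z)$ does not depend on $s$. By (15) at $s=1$, its norm is at most $Cb\lambda^2$.

For a unit vector $u$, put $\Theta(v)=\mathbb EU_sf(W+vu)-\mathbb EU_sf(Z+vu)$. Translates of $U_sf$ are averages of indicators from our class, so $|\Theta|\le\Delta\le b\varepsilon$. By (15), $|\Theta^{(4)}|\le Cb\tau^{-3}$. Comparing $\Theta'''(0)$ with a third difference of step $\eta=\varepsilon^{1/4}\tau^{3/4}$ gives
$$|\Theta'''(0)|\le8\eta^{-3}\sup|\Theta|+3\eta\sup|\Theta^{(4)}|\le Cb\,\varepsilon^{1/4}\tau^{-9/4}.$$
By polarization,
$$\|\mathbb E\nabla^3U_sf(W)\|\le Cb\lambda^2+Cb\,\varepsilon^{1/4}(\lambda/s)^{9/4}.$$
Multiplying by $s$ and integrating over $[\lambda\varepsilon,1]$ proves (14). ∎

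Below, for a given $s$, a tilde denotes dilation by $\langle s\rangle$:
$$\tilde\Gamma=\langle s\rangle\,\Gamma(\cdot/\langle s\rangle),\qquad \tilde\varepsilon=\langle s\rangle\varepsilon,\qquad \tilde\delta=\langle s\rangle\delta .$$

## 6. Rectangles

Let $\Gamma$ be a rectangle gauge with all $c_\nu$ finite. For $\delta>0$, put $e_\nu(w)=\exp((\ell_\nu(w)-c_\nu)/\delta)$ and
$$\Gamma_+=\delta\log\sum_\nu e_\nu,\qquad \Gamma_-=\delta\log\frac{\sum_\nu e_\nu^2}{\sum_\nu e_\nu}.$$
Since $\max_\nu e_\nu=e^{\Gamma/\delta}$,
$$\Gamma_-\le\Gamma\le\Gamma_+,\qquad \Gamma_-+\Gamma_+\ge2\Gamma. \tag{16}$$
Both functions are 3-Lipschitz, and adding a constant to $\Gamma$ adds the same constant to $\Gamma_\pm$. Derivatives of a log-sum-exp are joint cumulants of bounded variables under the Gibbs weights. Hence
$$\|\nabla^m\Gamma_\pm\|\le C\delta^{1-m}\qquad(1\le m\le3). \tag{17}$$

The gap $\Gamma_+-\Gamma_-$ can be of order $\delta\log d$. Part (c) of the next lemma shows that after Gaussian smoothing it behaves like a gap of order $\delta$.

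**Lemma 6.** Let $s>0$ and $\tau=s/\lambda$. There is a random gauge $\Gamma^*$ such that, for every $w$, the law of $\Gamma^*(w)$ restricted to $\mathbb R$ has a density $\mu_w$ with the following properties for all real $r$.

(a) $\mu_w(r)\le C\mu_w(r+v)$ for $0\le v\le\tau$.

(b) $\|\nabla_w^m\,\mathbb P(\Gamma(w+sG)\le r)\|\le C\tau^{1-m}\mu_w(r)$ for $1\le m\le4$.

(c) There is an absolute constant $C_1$ such that, if $\delta\le\tau/(2C_1)$,
$$\mathbb P\big(\Gamma_-(w+sG)\le r<\Gamma_+(w+sG)\big)\le C\delta\sum_{k\ge0}e^{-k}\mu_w(r+k\delta).$$

*Proof.* Let $\varphi$ and $\bar\Phi$ be the standard normal density and upper tail. Put
$$\psi(z)=\varphi(z)+d^{-1}e^{-|z|},\qquad \Psi(z)=\int_z^\infty\psi\le\bar\Phi(z)+2/d .$$
For $0\le k\le3$ we have $|\varphi^{(k)}|\le C\lambda^k\psi$. This is immediate for $|z|\le4\lambda$. For $|z|>4\lambda$, use $e^{-z^2/4}\le1/d$ and $(1+|z|)^3e^{-z^2/4}\le Ce^{-|z|}$. In particular $|\psi'|\le C_1\lambda\psi$ almost everywhere, so
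$$\psi(z+v)\le e^{C_1\lambda|v|}\psi(z)\quad(v\in\mathbb R),\qquad \psi\le C\lambda\Psi. \tag{18}$$

Let $\zeta_\nu$ be independent variables in $[-\infty,\infty)$ with distribution function $e^{-\Psi/2}$. Set $\Gamma^*(w)=\max_\nu(\ell_\nu(w)-c_\nu+s\zeta_\nu)$. Write
$$z_\nu=\frac{r+c_\nu-\ell_\nu(w)}s,\qquad L=\sum_\nu\Psi(z_\nu),\qquad Q=\sum_\nu\psi(z_\nu).$$
Then $\mathbb P(\Gamma^*(w)\le r)=e^{-L/2}$, so
$$\mu_w(r)=\frac{Q}{2s}\,e^{-L/2}.$$
Since $L$ decreases in $r$, (18) gives (a).

If the rectangle $\{\Gamma\le r\}$ is empty, (b) is trivial. Otherwise
$$\mathbb P(\Gamma(w+sG)\le r)=\prod_{j\le d}h_j,\qquad h_j=1-\bar\Phi(z_j^+)-\bar\Phi(z_j^-)\ge0,$$
where $z_j^\pm$ are the two $z_\nu$ belonging to coordinate $j$. Using $1-x\le e^{-x}$ and $\Psi\le\bar\Phi+2/d$, we get
$$\prod_{j\notin J}h_j\le Ce^{-L}\qquad\text{whenever }|J|\le4. \tag{19}$$
For $1\le k\le4$, the $k$th derivative of $h_j$ in $w_j$ is at most $Cs^{-k}\lambda^{k-1}(\psi(z_j^+)+\psi(z_j^-))$ in absolute value.

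Sum the absolute values of all $m$th partial derivatives of the product, grouping them by the number $k$ of distinct coordinates involved. Since $Q\le C\lambda L$, the sum is at most
$$Cs^{-m}\sum_{k=1}^m\lambda^{m-k}Q^ke^{-L}\le Cs^{-m}\lambda^{m-1}Qe^{-L/2}.$$
This proves (b).

For (c), put
$$\Xi_r=e^{(\Gamma_+-r)/\delta}\,1\{\Gamma\le r\}=\sum_\nu e^{-r/\delta}e_\nu\,1\{\Gamma\le r\}.$$
By (19), (18) and $s/\delta\ge2C_1\lambda$,
$$\mathbb E\,\Xi_r(w+sG)\le Ce^{-L}\sum_\nu\int_0^\infty e^{-sv/\delta}\varphi(z_\nu-v)\,dv\le C\frac\delta sQe^{-L}\le C\delta\mu_w(r).$$
This bound is trivial if the rectangle is empty.

Consider a point where $\Gamma_-\le r<\Gamma_+$. Let $k\ge0$ be the least integer with $\Gamma\le r+k\delta$. If $k=0$, then $\Xi_r\ge1$. If $k\ge1$, then (16) gives $\Gamma_+\ge2\Gamma-r>r+2(k-1)\delta$, so $\Xi_{r+k\delta}\ge e^{k-2}$. Thus
$$1\{\Gamma_-\le r<\Gamma_+\}\le\sum_{k\ge0}e^{2-k}\,\Xi_{r+k\delta}.$$
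Taking expectations proves (c). ∎

### Proof of Theorem 1

Let $K\ge\max(1,3C_1)$ be an absolute constant, chosen at the end. The constants $C$ below do not depend on $K$. Put
$$\varepsilon=K^3\lambda^2\beta,\qquad s_1=\min(1,\lambda\varepsilon),\qquad \delta=\frac{s_1}{K\lambda}\le\frac\varepsilon K .$$
Define
$$\Delta^*=\sup\big|\mathbb P(\Gamma_\pm(W_s)\le0)-\mathbb P(\Gamma(Z)\le0)\big|,$$
where the supremum is over both signs, all $s\in[0,s_1]$, and all gauges with finite $c_\nu$. By (16) and monotone approximation, $\Delta\le\Delta^*\le1$.

Set $b=a+2\Delta^*/\varepsilon$. Then (12) holds, and likewise
$$\mathbb P(|\Gamma_\pm(W_s)|\le v)\le bv\qquad(v\ge\varepsilon,\ s\le s_1). \tag{20}$$
Fix a smooth nonincreasing $\chi$ equal to 1 on $(-\infty,0]$ and to 0 on $[1,\infty)$. Put $f=\chi(\Gamma/\varepsilon)$ and $f_\pm=\chi(\Gamma_\pm/\varepsilon)$, so that $f_+\le f\le f_-$. We follow $f_\pm$ up to time $s_1$ and then switch to $f$.

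**Before time $s_1$.** By (17) and $\delta\le\varepsilon$,
$$\|\nabla^mf_\pm\|\le C\varepsilon^{-1}\delta^{1-m}1\{|\Gamma_\pm|\le\varepsilon\}\qquad(1\le m\le3).$$
So $U_sf_\pm$ satisfies (7) with $q=3$, $t=\varepsilon$, $\tau=\delta$, trivial $\omega$, $H=C$, and
$$\rho(w)=\tfrac13\big|\Gamma_\pm\big((w+sZ)/\langle s\rangle\big)\big|.$$
By (20), the anti-concentration hypothesis of Proposition 4 holds with constant $3b$. Since $\lambda\delta\le1$, (8), (1) and (13) give, for $s\le s_1$,
$$|\mathbb Ef_\pm(W_s)-\mathbb Ef_\pm(W_{s_1})|\le Cb\beta\,s_1^2/\delta^2=CK^2b\lambda^2\beta. \tag{21}$$

**At time $s_1$.** Apply Lemma 6 to $\tilde\Gamma$ with $s=s_1$. The dilates $\tilde\Gamma_\pm$ are the smooth bounds for $\tilde\Gamma$ with parameter $\tilde\delta$, and $\tilde\delta\le\sqrt2\,\tau/K\le\tau/(2C_1)$. Conditioning on $(W,Z_1)$ and using (c), we get
$$\begin{aligned}\mathbb E(f_--f_+)(W_{s_1})&\le\frac C{\tilde\varepsilon}\int_0^{\tilde\varepsilon}\mathbb P\big(\tilde\Gamma_-(W+s_1Z)\le r<\tilde\Gamma_+(W+s_1Z)\big)\,dr\\&\le\frac{C\tilde\delta}{\tilde\varepsilon}\sum_{k\ge0}e^{-k}\,\mathbb P\big(|\tilde\Gamma^*(W+s_1Z_1)-k\tilde\delta|\le\tilde\varepsilon\big)\le Cb\delta .\end{aligned}\tag{22}$$
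The last step applies (12) conditionally on $(\tilde\Gamma^*,Z_1)$.

**After time $s_1$.** For $s\ge s_1$,
$$U_sf(w)=\frac1{\tilde\varepsilon}\int_0^{\tilde\varepsilon}|\chi'(r/\tilde\varepsilon)|\;\mathbb P\big(\tilde\Gamma(w+sZ_1+sG)\le r\big)\,dr .$$
Apply Lemma 6 to $\tilde\Gamma$, and put $\tau=s/\lambda$ and $t=\tau+\tilde\varepsilon$. By (a), $\mu_y(r)\le C\tau^{-1}\int_r^{r+\tau}\mu_y$ for every $y$. Hence
$$\frac1{\tilde\varepsilon}\int_0^{\tilde\varepsilon}\mu_y\le\frac{C\min(\tau,\tilde\varepsilon)}{\tau\tilde\varepsilon}\int_0^t\mu_y\le\frac Ct\int_0^t\mu_y .$$
Together with (b), this gives
$$\|\nabla^mU_sf(w)\|\le\frac{C}{t\,\tau^{m-1}}\,\mathbb P\big(|\tilde\Gamma^*(w+sZ_1)|\le t\big)\qquad(1\le m\le4).$$
Proposition 5 applies with $\omega=(\tilde\Gamma^*,Z_1)$ and yields
$$|\mathbb Ef(W_{s_1})-\mathbb Ef(Z)|\le Cb\lambda^2\beta. \tag{23}$$

**Conclusion.** Adding (21)–(23) gives $|\mathbb Ef_\pm(W_s)-\mathbb Ef(Z)|\le Cb\varepsilon/K$ for all $s\le s_1$. Now $1\{y\le0\}\le\chi(y/\varepsilon)\le1\{y\le\varepsilon\}$. Apply the estimate to $\Gamma$ for an upper bound and to $\Gamma+\varepsilon$ for a lower bound. With (11), this gives
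$$\Delta^*\le a\varepsilon+\frac CK\,(a\varepsilon+2\Delta^*).$$
Choose $K\ge4C$. Then $\Delta\le\Delta^*\le3a\varepsilon\le C'\lambda^3\beta/\sigma_0$ with $C'$ absolute. Undoing the scaling $\sigma=1$ proves Theorem 1. ∎

## 7. Convex sets and balls: proof of Theorem 2

Here $\lambda=1$. Put $\varepsilon=K\beta$, with $K$ chosen below, and $b=a+2\Delta/\varepsilon$. If $\varepsilon>1$, then $\Delta\le K\beta$ and we are done. So assume $\varepsilon\le1$.

Let $A$ be a nonempty closed set in the class, other than $\mathbb R^d$, and let $\Gamma$ be its signed distance. Bentkus's smoothing lemma [4], restated in [13], supplies a fixed nonincreasing $\chi$, equal to 1 on $(-\infty,0]$ and to 0 on $[1,\infty)$, with the following property. For every convex $A$ and every $\varepsilon>0$, the function $f=\chi(\Gamma/\varepsilon)$ has $|\nabla f|\le2/\varepsilon$, and $\nabla f$ is $8/\varepsilon^2$-Lipschitz.

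We have $U_sf(w)=\mathbb E\tilde f(w+sZ)$, where $\tilde f=\chi(\tilde\Gamma/\tilde\varepsilon)$. For bounded measurable $F$ and unit vectors $u=(u_1,\dots,u_k)$, differentiating the density of $G$ gives
$$\nabla^k\,\mathbb EF(w+sZ)[u]=s^{-k}\,\mathbb E\big[F(w+sZ)H_k(G,u)\big], \tag{24}$$
where the Hermite polynomial $H_k$ satisfies $\mathbb E|H_k(G,u)|\le\sqrt{k!}$. Take
$$\omega=(G,Z_1),\qquad \rho=|\tilde\Gamma(\cdot+sZ)|,\qquad t=2\max(s,\varepsilon)\ge\tilde\varepsilon .$$

For $s\ge\varepsilon$, write $\tilde f=f_1+f_2$ with $f_1=\chi(\tilde\Gamma/t)$. Both $\nabla f_1$ and $f_2$ vanish outside $\{|\tilde\Gamma|\le t\}$, and $|\nabla f_1|\le2/t$ and $|f_2|\le1$. Apply (24) to a first derivative of $f_1$ with $k=m-1$, and to $f_2$ with $k=m$. This proves (7) with $q=4$, $\tau=s$ and $M=C$. Proposition 5 gives
$$|\mathbb Ef(W_\varepsilon)-\mathbb Ef(Z)|\le Cb\beta .$$

For $0<s<\varepsilon$, put up to two derivatives on $\tilde f$, and use (24) for the third. These derivatives of $\tilde f$ vanish outside $\{|\tilde\Gamma|\le t\}$. This proves (7) with $q=3$, $\tau=\varepsilon$ and $M=C\varepsilon/s$. By (8), (1) and (13),
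$$|\mathbb Ef(W)-\mathbb Ef(W_\varepsilon)|\le C\int_0^\varepsilon\frac\varepsilon s\cdot\frac{b\beta}{\varepsilon^2}\,s\,ds=Cb\beta .$$

Since $1_A\le f\le1\{\Gamma\le\varepsilon\}$, we conclude that $\mathbb P(W\in A)-\mathbb P(Z\in A)\le a\varepsilon+Cb\beta$.

For the reverse inequality, apply the same estimates to the set $\{\Gamma\le-\varepsilon\}$, whose smoothed indicator is at most $1_A$. If that set is empty, then $\mathbb P(Z\in A)\le a\varepsilon$ directly. Therefore
$$\Delta\le aK\beta+Ca\beta+2C\Delta/K .$$
Taking $K=4C$ gives $\Delta\le C'a\beta$, which is Theorem 2. ∎

## References

1. N. H. Anderson, P. Hall, D. M. Titterington. Edgeworth expansions in very-high-dimensional problems. *J. Statist. Plann. Inference* 70 (1998).
2. P. M. Aronow et al. Optimal central limit theorem for bounded random variables in high dimensions. arXiv:2609.07067.
3. K. Ball. The reverse isoperimetric problem for Gaussian measure. *Discrete Comput. Geom.* 10 (1993).
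4. V. Bentkus. On the dependence of the Berry–Esseen bound on dimension. *J. Statist. Plann. Inference* 113 (2003); A Lyapunov-type bound in $\mathbb R^d$. *Theory Probab. Appl.* 49 (2005).
5. H. Bong, A. K. Kuchibhotla, A. Rinaldo. High-dimensional Berry–Esseen bound for $m$-dependent random samples. arXiv:2212.05355.
6. H. Bong, A. K. Kuchibhotla, A. Rinaldo. Dual induction CLT for high-dimensional $m$-dependent data. arXiv:2306.14299.
7. Z.-J. Cai, Q.-M. Shao, Z.-S. Zhang. Refined Berry–Esseen bounds under local dependence. arXiv:2602.02217.
8. J. Chang, X. Chen, M. Wu. Central limit theorems for high dimensional dependent data. *Bernoulli* 30 (2024).
9. L. H. Y. Chen, Q.-M. Shao. Normal approximation under local dependence. *Ann. Probab.* 32 (2004).
10. V. Chernozhukov, D. Chetverikov, K. Kato. Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. *Ann. Statist.* 41 (2013).
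11. V. Chernozhukov, D. Chetverikov, K. Kato. Detailed proof of Nazarov's inequality. arXiv:1711.10696.
12. V. Chernozhukov, D. Chetverikov, Y. Koike. Nearly optimal central limit theorem and bootstrap approximations in high dimensions. *Ann. Appl. Probab.* 33 (2023).
13. X. Fang. A multivariate CLT for bounded decomposable random vectors with the best known rate. *J. Theoret. Probab.* 29 (2016).
14. X. Fang, Y. Koike. High-dimensional central limit theorems by Stein's method. *Ann. Appl. Probab.* 31 (2021).
15. F. Götze. On the rate of convergence in the multivariate CLT. *Ann. Probab.* 19 (1991).
16. M. Janisch. A truncated-moment Berry–Esseen bound for dependency graphs. arXiv:2611.36519.
17. Z. Ling. The multivariate Berry–Esseen theorem with an absolute constant. arXiv:2611.02195.
18. C. Miglioli, J. Awan. Incomplete U-statistics of equireplicate designs: Berry–Esseen bound and efficient construction. arXiv:2510.20755.
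19. Y. Rinott, V. Rotar. A multivariate CLT for local dependence with $n^{-1/2}\log n$ rate and applications to multivariate graph related statistics. *J. Multivariate Anal.* 56 (1996).
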